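\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dt}{\Delta t}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
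\newcommand{\cI}{\mathcal{I}}
\title{A Minimal Residual Method with Subpolynomial Cost\\ for Open Quantum Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We introduce the minimal residual hierarchy (MRH), a deterministic method for a finite quantum system coupled linearly to a Gaussian bath, and prove bounds on its error and cost. For an Ohmic bath with exponential cutoff, at any positive temperature and any coupling strength, MRH approximates the reduced density matrix on $[0,T]$ to trace-norm error $\epsilon$ in $\exp(O(\log^{2/3}(T/\epsilon)))$ operations. This is less than any power of $T/\epsilon$. The best previous bound known to us is $\exp(O(\log^3(T/\epsilon)))$, and the recent path integral method with far-field expansion uses about $\epsilon^{-1/2}$ time steps already at fixed $T$. At zero temperature, the cost of MRH is polynomial in $T$ and subpolynomial in $1/\epsilon$. The method truncates a multiscale hierarchy by minimizing a weighted residual. Its convergence does not rely on the stability of a truncated equation, and the minimum provides a computable error bound.
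\end{abstract}

\section{Introduction}
\label{sec:intro}
A quantum system in contact with an environment loses energy and coherence. The standard model of this process couples the system linearly to a thermal bath of harmonic oscillators, most often with an Ohmic spectral density~\cite{leggett}. The bath can then be eliminated exactly~\cite{feynman}, but the remaining evolution has memory. A basic question is how much work is needed to compute this evolution up to time $T$ with error $\epsilon$, when the coupling is not small.

Path integral methods such as QuAPI~\cite{makri} store the system paths within a memory window, at a cost exponential in the number of retained steps. Tensor networks compress these paths~\cite{tempo}, and some versions exploit invariance under time translation to reach long times~\cite{cygorek,link}. The ranks that they need are determined during the computation.

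The hierarchical equations of motion (HEOM)~\cite{tanimura} encode the memory in an infinite family of auxiliary operators. They have been extended to non-exponential basis functions~\cite{ikeda} and combined with importance criteria for selecting the operators~\cite{batge}. Truncating the family can make the equations unstable, especially for strong coupling and long memory~\cite{dunn,krug}. Recent remedies include a transformed hierarchy~\cite{gatto} and a truncation with provable spectral convergence~\cite{vadimov}. For related wavefunction hierarchies, convergence has been proved at fixed final time~\cite{zhangcai,zhucai}.

Rigorous estimates of the cost are more recent. The reduced dynamics is stable under perturbations of the bath correlation function~\cite{mascherpa,liulu,huangunified}, and polylogarithmically many exponentials suffice to approximate this function~\cite{huangsoe}. Each exponential still represents a mode of infinite dimension. For the Ohmic spin--boson model at zero temperature, Vilkoviskiy and Abanin~\cite{va} give a tensor network of bond dimension $T^4/\epsilon^2$. They leave open the case of positive temperature, and whether super-Ohmic baths allow subpolynomial scaling. Trowbridge~\cite[Theorem~9]{trowbridge} proves the running time $\exp(O(\log^3(T/\epsilon)))$ for a wide class of piecewise analytic baths, including thermal Ohmic baths, and a polynomial running time for gapped baths at zero temperature.

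In November 2026, Cai~\cite{cai} proposed the path integral method with far-field expansion (PIFFE). It propagates the Taylor coefficients of a generating function, is free of sampling and tensor-compression errors, and has error $O(\dt^2)$ at fixed $T$. Its cost is exponential in the number of steps unless the memory length and the Taylor degree are truncated, and the errors of these truncations are assessed numerically. This leads us to look for a method of the same kind in which every truncation has a proved bound.

In this paper, we construct such a method, the minimal residual hierarchy (MRH). For an $M$-level system with Hamiltonian $H_s$ and an Ohmic bath at positive temperature, it attains the error $\epsilon$ on all of $[0,T]$ with
\begin{equation}
 M^6\exp\bigl(C\ell^{2/3}\bigr)\ \text{operations},\qquad
 \ell=\log\frac{MT(1+\|H_s\|)}{\epsilon},
 \label{eq:headline}
\end{equation}
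where $C$ depends only on the bath and the coupling strength. The general statement is Theorem~\ref{thm:main}. To our knowledge, this is the first bound for this problem that is subpolynomial in both $T$ and $1/\epsilon$.

The construction uses three classical tools: least-squares discretization~\cite{bochev}, error representation through an adjoint problem~\cite{becker}, and cyclic reduction~\cite{buzbee}. Residual minimization has also been used in variational solvers for fermionic hierarchies. Cao et al.~\cite{cao} express the resulting error through the response to the residual, and observe that long memory can amplify it strongly. Our main new step is an explicit bound on this response for bosonic baths at any coupling. It identifies a norm in which a small residual is both attainable with few unknowns and sufficient for accuracy.

Section~\ref{sec:model} fixes the model and recalls PIFFE. Section~\ref{sec:hierarchy} derives the hierarchy and the bounds on its solution and response. MRH and its error analysis are given in Section~\ref{sec:mrh}, and its complexity in Section~\ref{sec:complexity}. Section~\ref{sec:ohmic} treats Ohmic baths, and Section~\ref{sec:conclusions} concludes.

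\section{Preliminaries}
\label{sec:model}
The total Hamiltonian is
\[
 H=H_s\otimes\id_b+\id_s\otimes H_b+W_s\otimes W_b,
\]
where $H_s$ and $W_s$ are Hermitian $M\times M$ matrices, $H_b$ is harmonic, and $W_b$ is linear in the bath coordinates. Moving a constant into $W_b$, we assume $\|W_s\|\le1/2$. The initial state is the product of $\rho_s(0)$ and the thermal state at inverse temperature $\beta\in(0,\infty]$. The bath enters only through its correlation function
\begin{equation}
 B(t)=\langle W_b(t)W_b(0)\rangle=\int_{\mathbb R}\ee^{-\ii\omega t}\dd\sigma(\omega),
 \label{eq:B}
\end{equation}
where $\sigma$ is a finite positive measure.

We write $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_1$ for the trace norm and the norm it induces on superoperators. For $z\in\mathbb C$, let
\[
 \cL X=-\ii[H_s,X],\qquad \cE_zX=-\ii(zW_sX-z^*XW_s),\qquad \cV=\cE_1 .
\]
The map $z\mapsto\cE_z$ is real-linear, and $\cE_z$ has norm at most $|z|$ with respect to either matrix norm. For superoperators with time labels $t_0\le s_1<\dots<s_n\le t$, define
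\[
 \mathcal T_{t,t_0}[\mathcal O_1(s_1)\cdots\mathcal O_n(s_n)]
 =\ee^{(t-s_n)\cL}\mathcal O_n\ee^{(s_n-s_{n-1})\cL}\cdots\mathcal O_1\ee^{(s_1-t_0)\cL}.
\]
Labeled factors commute inside the brackets, and $\mathcal T_{t,t_0}$ extends linearly to sums and integrals. For such an expression $F$, set
\begin{equation}
 \cU^B_{t,t_0}[F]=\mathcal T_{t,t_0}\bigl[\ee^{\cS[B]}F\bigr],\qquad
 \cS[B]=\int_{t_0}^t\!\int_{t_0}^{s}\cV(s)\,\cE_{B(s-s')}(s')\dd s'\dd s .
 \label{eq:U}
\end{equation}
The exponential series converges absolutely for any bounded kernel in place of $B$. In this notation, the Feynman--Vernon formula for the reduced density matrix is
\begin{equation}
 \rho_s(t)=\cU^B_{t,0}[1]\,\rho_s(0).
 \label{eq:FV}
\end{equation}

\subsection{Path integral with far-field expansion (PIFFE)}
PIFFE~\cite{cai} discretizes \eqref{eq:FV} with $N=T/\dt$ steps and attaches two auxiliary variables to each step. Interactions over at most $r$ steps stay in exponential form. The others act on the Taylor coefficients in the auxiliary variables. For $r\ge1$, the work is $O(N3^NM^{2(r+1)}+N^23^NM^{2r})$. Since the scheme has order two, this amounts to $\exp(O(\epsilon^{-1/2}))$ at fixed $T$. With cutoffs in memory and degree, the omitted coefficients are set to zero.

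We keep the idea of computing the coefficients of a generating function, and make three changes. The auxiliary variables will be attached to time scales. The retained coefficients will be determined by minimizing a residual. Finally, the time interval will be doubled repeatedly, so that the work depends on $N$ only through $\log N$.

\subsection{Assumptions on the bath}
We say that the bath has \emph{decay order $a$}, with constants $\kappa>0$ and $0\le\varphi<\pi/2$, if there is a complex measure $\nu$ on the sector $\{\gamma\ne0:|\arg\gamma|\le\varphi\}$ such that
\begin{equation}
 B(t)=\int\ee^{-\gamma t}\dd\nu(\gamma)\quad(t\ge0),\qquad
 |\nu|\bigl(\{|\gamma|\le r\}\bigr)\le\kappa\min(1,r)^a\quad(r>0).
 \label{eq:decay}
\end{equation}
This implies $B(t)=O(t^{-a})$, and $\kappa$ measures the coupling strength. We only consider $a>3/2$. We say that the bath has a \emph{noise floor} $S_0>0$ if
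\begin{equation}
 \dd\sigma(\omega)\ge S_0\dd\omega\qquad\text{on }[-1,1].
 \label{eq:floor}
\end{equation}
Section~\ref{sec:ohmic} shows that the Ohmic bath has decay order $2$ at every temperature, and a noise floor when $\beta<\infty$. Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $a$, $\kappa$, $\varphi$ and $S_0$.

\section{Derivation of the hierarchy from the influence functional}
\label{sec:hierarchy}
We first expand $B$ in functions whose contributions decrease geometrically on each time scale. We then derive the corresponding hierarchy and its adjoint, and bound the solutions of both.

\subsection{Multiscale expansion of the bath correlation function}
For $j\in\mathbb Z$ and $m\ge0$, let $\gamma_j=2^j$ and
\[
 \phi_{j,m}(t)=\ee^{-\gamma_jt}\frac{(\gamma_jt)^m}{m!},\qquad t\ge0.
\]
These functions take values in $[0,1]$ and have integral $1/\gamma_j$. Divide the sector into the cells $\Sigma_j=\{\frac12\gamma_j\cos\varphi<|\gamma|\le\gamma_j\cos\varphi\}$. For $\gamma\in\Sigma_j$ and $x=|\gamma|/\gamma_j$,
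\[
 |1-\gamma/\gamma_j|^2\le1-2x\cos\varphi+x^2\le1-\tfrac34\cos^2\varphi=:\vartheta^2<1 .
\]
Inserting $\ee^{-\gamma t}=\sum_m(1-\gamma/\gamma_j)^m\phi_{j,m}(t)$ into \eqref{eq:decay} gives $B=\sum_{j,m}c_{j,m}\phi_{j,m}$, where
\begin{equation}
 c_{j,m}=\int_{\Sigma_j}(1-\gamma/\gamma_j)^m\dd\nu(\gamma),\qquad
 |c_{j,m}|\le\kappa_j\vartheta^m,\qquad \kappa_j:=\kappa\min(1,\gamma_j)^a .
 \label{eq:coeff}
\end{equation}
Like the influence coefficients of PIFFE, these numbers are the input that describes the bath.

Let $\widetilde B$ be the sum over the $K=(2P+1)(P+1)$ indices $k=(j,m)$ with $|j|\le P$ and $m\le P$. Since $\kappa_j/\gamma_j\le\kappa2^{-|j|/2}$, summing the omitted terms yields
\begin{equation}
 \epsilon_B:=T\int_0^T|B(t)-\widetilde B(t)|\dd t\le CT\bigl(2^{-P/2}+\vartheta^P\bigr).
 \label{eq:kernelerror}
\end{equation}
The function $\widetilde B$ need not be the correlation function of a physical bath.

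The vector $\phi=(\phi_k)$ satisfies $\phi'=A\phi$, where the nonzero entries of the real matrix $A$ are $A_{(j,m),(j,m)}=-\gamma_j$ and $A_{(j,m),(j,m-1)}=\gamma_j$. The solution of $\psi'=A^{\mathsf T}\psi$ with $\psi_k(0)=c_k$ is
\begin{equation}
 \psi_{j,m}(t)=\sum_{i=0}^{P-m}c_{j,m+i}\,\phi_{j,i}(t),
 \qquad\text{and}\qquad
 \widetilde B(t+s)=\sum_k\psi_k(t)\phi_k(s).
 \label{eq:addition}
\end{equation}
With $\tau_j=\min(T,1/\gamma_j)$, it follows that
\begin{equation}
 \|\phi_{j,m}\|_{L^1(0,T)}\le\tau_j,\qquad
 \|\psi_{j,m}\|_{L^1(0,T)}\le\frac{\kappa_j\tau_j\vartheta^m}{1-\vartheta}.
 \label{eq:L1}
\end{equation}

\subsection{Auxiliary operators and response operators}
Introduce the labeled expressions
\[
 \cP_k=\int_0^t\cE_{\psi_k(t-s)}(s)\dd s,\qquad
 \cF_k=\int_{t_0}^t\phi_k(s-t_0)\cV(s)\dd s .
\]
For $\bn\in\mathbb N_0^K$, in the usual multi-index notation, define
\begin{equation}
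 X_\bn(t)=\cU^{\widetilde B}_{t,0}[\cP^\bn]\,\rho_s(0),\qquad
 R_\bn(t,t_0)=\frac1{\bn!}\,\cU^{\widetilde B}_{t,t_0}[\cF^\bn].
 \label{eq:XR}
\end{equation}
The auxiliary operators $X_\bn$ are matrices, with $X_\bz(0)=\rho_s(0)$ and $X_\bn(0)=0$ for $\bn\ne\bz$. The response operators $R_\bn$ are superoperators, with $R_\bz(t,t)=\id$ and $R_\bn(t,t)=0$ for $\bn\neq\bz$.

The series in \eqref{eq:XR} and their termwise derivatives converge locally uniformly. By \eqref{eq:addition}, and because $\phi$ and $A$ are real,
\[
 \partial_t\cS[\widetilde B]=\cV(t)\sum_k\phi_k(0)\cP_k,\qquad
 \partial_t\cP_k=\cE_{c_k}(t)+\sum_lA_{lk}\cP_l .
\]
A factor with label $t$ is placed leftmost. Therefore $X'=\cH X$, where
\begin{equation}
 (\cH Y)_\bn=\cL Y_\bn+\sum_k\phi_k(0)\cV Y_{\bn+e_k}
 +\sum_kn_k\cE_{c_k}Y_{\bn-e_k}+\sum_{k,l}n_kA_{lk}Y_{\bn-e_k+e_l}.
 \label{eq:H}
\end{equation}
Here $e_k$ is a unit multi-index, and terms with a negative index vanish. This is a generalized HEOM in the sense of~\cite{ikeda}.

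Differentiation in the initial time gives
\[
 -\partial_{t_0}\cS[\widetilde B]=\sum_k\cF_k\cE_{c_k}(t_0),\qquad
 -\partial_{t_0}\cF_k=\phi_k(0)\cV(t_0)+\sum_lA_{kl}\cF_l .
\]
A factor with label $t_0$ is placed rightmost, so that
\begin{equation}
 \begin{split}
 -\partial_{t_0}R_\bn={}&R_\bn\cL+\sum_k\phi_k(0)R_{\bn-e_k}\cV
 +\sum_k(n_k+1)R_{\bn+e_k}\cE_{c_k}\\
 &+\sum_{k,l}(n_l+1-\delta_{kl})A_{kl}R_{\bn-e_k+e_l}.
 \end{split}
 \label{eq:adjoint}
\end{equation}
The right-hand side is exactly the coefficient of $Y_\bn$ in $\sum_{\bn'}R_{\bn'}(\cH Y)_{\bn'}$.

Now let $Y(s)$ be any continuous, piecewise smooth family, supported on a fixed finite set of indices, with $Y(0)=X(0)$. By \eqref{eq:adjoint}, the derivative of $\sum_\bn R_\bn(t,s)Y_\bn(s)$ in $s$ equals $\sum_\bn R_\bn(t,s)(Y'-\cH Y)_\bn(s)$. Integration gives the error identity
\begin{equation}
 Y_\bz(t)-X_\bz(t)=\int_0^t\sum_\bn R_\bn(t,s)\,(Y'-\cH Y)_\bn(s)\dd s .
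 \label{eq:identity}
\end{equation}
All sums in this argument are finite.

\subsection{Bounds at arbitrary coupling strength}
Estimating \eqref{eq:XR} term by term would give bounds exponential in $T$. The following lemma avoids this by using the unitarity of the joint evolution. For $f\in L^2(\sigma)$, write
\[
 u_f(s)=\int\ee^{-\ii\omega s}f(\omega)\dd\sigma(\omega).
\]

\begin{lemma}
\label{lem:insertion}
For $f_1,\dots,f_r\in L^2(\sigma)$, $z_1,\dots,z_n\in\mathbb C$, and distinct $s_1,\dots,s_n\in[t_0,t]$,
\[
 \Biggl\|\cU^B_{t,t_0}\Biggl[\prod_{i=1}^r\int_{t_0}^tu_{f_i}(s-t_0)\cV(s)\dd s\;
 \prod_{l=1}^n\cE_{z_l}(s_l)\Biggr]\Biggr\|_1
 \le\sqrt{r!}\,\prod_{i=1}^r\|f_i\|_{L^2(\sigma)}\prod_{l=1}^n|z_l| .
\]
\end{lemma}

The proof is in Appendix~\ref{app:insertion}. The case $r=0$ is the mechanism behind the perturbation bounds of~\cite{mascherpa,liulu,huangunified}, and the first estimate in \eqref{eq:bounds} below is their result. For $r>0$, the driving fields $u_{f_i}$ are absorbed into the initial bath state, in analogy with the Cameron--Martin formula~\cite{cameron}.

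We call positive numbers $p_k,q_k$ and an exponent $\theta\in\{0,\frac12\}$ \emph{admissible} if $p_k\ge\|\psi_k\|_{L^1(0,T)}$ and
\begin{equation}
 q_k\ge
 \begin{cases}
 \|\phi_k\|_{L^1(0,T)},&\theta=0,\\
 \|f_k\|_{L^2(\sigma)}+\|\phi_k-u_{f_k}\|_{L^1(0,T)}\ \text{ for some }f_k\in L^2(\sigma),&\theta=\frac12 .
 \end{cases}
 \label{eq:admissible}
\end{equation}

\begin{lemma}
\label{lem:bounds}
If $\epsilon_B\le1/2$ and $(p,q,\theta)$ is admissible, then for $0\le t_0\le t\le T$,
\begin{equation}
 \|X_\bz(t)-\rho_s(t)\|_1\le2\epsilon_B,\qquad
 \|X_\bn(t)\|_1\le2p^\bn,\qquad
 \|R_\bn(t,t_0)\|_1\le2(|\bn|!)^\theta\frac{q^\bn}{\bn!}.
 \label{eq:bounds}
\end{equation}
\end{lemma}

\begin{proof}
We have $\cU^{\widetilde B}[F]=\sum_{i\ge0}\cU^B[\cS[\widetilde B-B]^iF]/i!$. When Lemma~\ref{lem:insertion} is applied under the integrals, each factor $\cS[\widetilde B-B]$ contributes at most $\epsilon_B$, and each $\cP_k$ at most $p_k$. Since $\ee^{\epsilon_B}-1\le2\epsilon_B$ and $\ee^{\epsilon_B}\le2$, the first two estimates follow. For $\theta=0$, each $\cF_k$ contributes at most $q_k$, which gives the third.

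For $\theta=\frac12$, split each of the $|\bn|$ factors $\cF_k$ according to $\phi_k=u_{f_k}+(\phi_k-u_{f_k})$ and multiply out. In each term, Lemma~\ref{lem:insertion} gives $\|f_k\|_{L^2(\sigma)}$ for a factor of the first kind, $\|\phi_k-u_{f_k}\|_{L^1(0,T)}$ for one of the second kind, and a prefactor of at most $\sqrt{|\bn|!}$. The sum of these products is at most $\sqrt{|\bn|!}\,q^\bn$.
\end{proof}

\section{Minimal residual hierarchy (MRH)}
\label{sec:mrh}
Throughout this section, $(p,q,\theta)$ is admissible and $\epsilon_B\le1/2$.

\subsection{A motivating observation}
Let $\Pi$ be the projection onto a finite set of indices. The usual truncation solves $Y'=\Pi\cH Y$ and leaves the residual $-(I-\Pi)\cH Y$. Its size depends on the values of $Y$ near the edge of the index set. Lemma~\ref{lem:bounds} gives no control of these values, because $Y$ does not come from a unitary evolution.

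The projection $\Pi X$ of the exact solution does obey Lemma~\ref{lem:bounds}, and its residual is therefore small. We cannot compute $\Pi X$. However, \eqref{eq:identity} holds for every path $Y$, so any path with an equally small residual is just as accurate. Such a path can be found by linear least squares.

\subsection{Derivation of the MRH scheme}
By \eqref{eq:bounds}, the importance of the index $k$ is measured by $\mu_k=p_kq_k$. Given $\Lambda>0$, we define weights and the retained set by
\begin{equation}
 w_k=1+\tfrac12\max\{0,\log(1/\mu_k)\},\qquad
 \cI=\{\bn:w\cdot\bn\le\Lambda\},\qquad \chi=|\cI| .
 \label{eq:indexset}
\end{equation}
Let $\Pi$ be the projection onto $\cI$, and let $\bar w=\max_kw_k$. On families of matrices we use the norm
\begin{equation}
 \|Y\|^2=\sum_\bn\varrho_\bn\|Y_\bn\|_F^2,\qquad
 \varrho_\bn=\frac{(|\bn|!)^\theta q^\bn}{\bn!\,p^\bn}.
 \label{eq:norm}
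\end{equation}
Thus $\varrho_\bn$ is the ratio of the bounds for $R_\bn$ and $X_\bn$.

Take $N=2^D$, $\dt=T/N$ and $t_i=i\dt$. A \emph{trial path} is a continuous family $Y(t)$, supported on $\cI$ and linear on each $[t_{i-1},t_i]$, with $Y(0)=X(0)$. The MRH solution is the trial path that minimizes
\begin{equation}
 \cR(Y)=\int_0^T\|Y'-\cH Y\|^2\dd t
 +\dt^3\sum_{i=1}^N\bigl(\|Y(t_{i-1})\|^2+\|Y(t_i)\|^2\bigr),
 \label{eq:functional}
\end{equation}
and $Y_\bz(t)$ is the approximation of $\rho_s(t)$. The residual in \eqref{eq:functional} includes the finitely many components of $\cH Y$ outside $\cI$. The second term makes $\cR$ strictly convex and controls the condition numbers below.

\subsection{Cost reduction by interval doubling}
\label{sec:doubling}
A single step with end values $x$ and $z$ contributes to \eqref{eq:functional} the quadratic form
\[
 E_0(x,z)=\dt\,\Bigl\|\frac{z-x}{\dt}-\cH\frac{x+z}2\Bigr\|^2
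 +\frac{\dt}{12}\|\cH(z-x)\|^2+\dt^3(\|x\|^2+\|z\|^2).
\]
This form is the same for all steps. Hence the minimal contribution $E_i$ of $2^i$ consecutive steps satisfies
\begin{equation}
 E_{i+1}(x,z)=\min_y\,[E_i(x,y)+E_i(y,z)].
 \label{eq:doubling}
\end{equation}
Use coordinates in $\mathbb C^d$, $d=M^2\chi$, that are orthonormal for \eqref{eq:norm}, and write
\[
 E_i(x,z)=x^\dagger\mathsf A_ix+2\operatorname{Re}(x^\dagger\mathsf B_iz)+z^\dagger\mathsf C_iz,
 \qquad \mathsf G_i=\mathsf A_i+\mathsf C_i .
\]
The minimum in \eqref{eq:doubling} is attained at
\begin{equation}
 y=-\mathsf G_i^{-1}(\mathsf B_i^\dagger x+\mathsf B_iz),
 \label{eq:midpoint}
\end{equation}
which gives the cyclic reduction formulas
\begin{equation}
 \mathsf A_{i+1}=\mathsf A_i-\mathsf B_i\mathsf G_i^{-1}\mathsf B_i^\dagger,\qquad
 \mathsf B_{i+1}=-\mathsf B_i\mathsf G_i^{-1}\mathsf B_i,\qquad
 \mathsf C_{i+1}=\mathsf C_i-\mathsf B_i^\dagger\mathsf G_i^{-1}\mathsf B_i .
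 \label{eq:reduction}
\end{equation}
The algorithm has two stages:
\begin{itemize}
 \item \textbf{Stage 1:} Form $E_0$, apply \eqref{eq:reduction} $D$ times, and set $Y(T)=-\mathsf C_D^{-1}\mathsf B_D^\dagger Y(0)$. The minimum of \eqref{eq:functional} is $E_D(Y(0),Y(T))$.
 \item \textbf{Stage 2:} For a requested time $t$, bisect $[0,T]$ a total of $D$ times. Compute each midpoint value by \eqref{eq:midpoint} and keep the half containing $t$. Interpolate linearly on the last interval.
\end{itemize}
The restriction of $\cH$ to $\cI$ has $d$ columns and $O(Kd)$ nonzero rows. The first stage therefore needs
\begin{equation}
 O\bigl((K+D)M^6\chi^3\bigr)\ \text{operations}\quad\text{and}\quad
 O\bigl((K+D)M^4\chi^2\bigr)\ \text{storage},
 \label{eq:cost}
\end{equation}
and the second needs $O(DM^4\chi^2)$ operations per output time.

\subsection{Error analysis}
Two constants enter the estimates. Let $y_*=\sum_k\mu_k\ee^{w_k}=\ee\sum_k\max(\mu_k,\sqrt{\mu_k})$. The multinomial theorem gives
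\begin{equation}
 \sum_\bn(|\bn|!)^\theta\frac{\mu^\bn}{\bn!}\ee^{w\cdot\bn}
 =\sum_{n=0}^\infty\frac{y_*^n}{(n!)^{1-\theta}}\le Z:=
 \begin{cases}\ee^{y_*},&\theta=0,\\ \sqrt2\,\ee^{y_*^2},&\theta=\frac12 .\end{cases}
 \label{eq:Z}
\end{equation}
For $\theta=\frac12$, we have applied the Cauchy--Schwarz inequality to $\sum_n2^{-n/2}\cdot(2y_*^2)^{n/2}/\sqrt{n!}$.

Next, let $b$ be the largest of the numbers $1$, $\gamma_j$, $|c_k|$, $p_k/q_k$ and $q_k/p_k$. Then
\begin{equation}
 \|\cH Y\|\le\Gamma\|Y\|\quad\text{for $Y$ supported on }|\bn|\le\Lambda+2,\qquad
 \Gamma:=2\|H_s\|+4Kb^2(\Lambda+3)^2 .
 \label{eq:Gamma}
\end{equation}
Indeed, $\cH-\cL$ is a sum of at most $4K$ index shifts, each with coefficients of norm at most $b(\Lambda+3)$. On the indices involved, the ratio $\varrho_{\bn+e_k}/\varrho_\bn=(|\bn|+1)^\theta q_k/((n_k+1)p_k)$ and its inverse are at most $b(\Lambda+3)$. A shift consists of at most two such moves, so it changes $\sqrt{\varrho_\bn}$ by a factor of at most $b(\Lambda+3)$.

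\begin{proposition}
\label{prop:error}
Every trial path satisfies
\begin{equation}
 \max_{0\le t\le T}\|Y_\bz(t)-\rho_s(t)\|_1\le2\epsilon_B+2\sqrt{MZT\,\cR(Y)} .
 \label{eq:aposteriori}
\end{equation}
For the MRH solution, the right-hand side is at most
\begin{equation}
 2\epsilon_B+14\sqrt M\,ZT\,\Gamma\bigl(\ee^{-(\Lambda-\bar w)/2}+\Gamma\dt\bigr).
 \label{eq:apriori}
\end{equation}
\end{proposition}

\begin{proof}
For a finitely supported family $V$, use \eqref{eq:bounds}, the inequality $\|V_\bn\|_1\le\sqrt M\|V_\bn\|_F$, and the Cauchy--Schwarz inequality:
\[
 \sum_\bn\|R_\bn V_\bn\|_1
 \le2\sqrt M\Bigl(\sum_\bn(|\bn|!)^\theta\frac{\mu^\bn}{\bn!}\Bigr)^{1/2}\|V\|
 \le2\sqrt{MZ}\,\|V\| .
\]
Insert this into \eqref{eq:identity} with $V=Y'-\cH Y$. Since $\int_0^T\|V\|\dd t\le\sqrt{T\cR(Y)}$, the first estimate in \eqref{eq:bounds} gives \eqref{eq:aposteriori}.

To prove \eqref{eq:apriori}, it suffices to exhibit one trial path with small $\cR$. Let $\Pi_0$ be the projection onto $\{w\cdot\bn\le\Lambda-\bar w\}$. By \eqref{eq:bounds} and \eqref{eq:Z},
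\begin{equation}
 \|X(t)\|\le2\sqrt Z,\qquad \|(I-\Pi_0)X(t)\|\le2\sqrt Z\,\ee^{-(\Lambda-\bar w)/2}.
 \label{eq:tail}
\end{equation}
The operator $\cH$ changes $w\cdot\bn$ by at most $\bar w$, so $(I-\Pi)\cH\Pi_0=0$. Hence
\[
 \Pi X'-\cH\Pi X=\Pi\cH(I-\Pi)X-(I-\Pi)\cH(\Pi-\Pi_0)X .
\]
Moreover, $\cH$ changes $|\bn|$ by at most one, and $|\bn|\le\Lambda$ on $\cI$. This expression, as well as $\Pi X'=\Pi\cH X$ and $\Pi X''=\Pi\cH^2X$, therefore involves only components with $|\bn|\le\Lambda+2$. From \eqref{eq:Gamma} and \eqref{eq:tail} we obtain
\[
 \|\Pi X'-\cH\Pi X\|\le4\sqrt Z\,\Gamma\ee^{-(\Lambda-\bar w)/2},\qquad
 \|\Pi X'\|\le2\sqrt Z\,\Gamma,\qquad \|\Pi X''\|\le2\sqrt Z\,\Gamma^2 .
\]
Let $\widehat Y$ be the piecewise linear interpolant of $\Pi X$. Both $\|\widehat Y'-\Pi X'\|$ and $\|\cH(\widehat Y-\Pi X)\|$ are at most $2\sqrt Z\,\Gamma^2\dt$. The second term of $\cR(\widehat Y)$ is at most $8ZT\dt^2$. Since $\Gamma\ge1$,
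\[
 \sqrt{\cR(\widehat Y)}\le7\sqrt{ZT}\,\Gamma\bigl(\ee^{-(\Lambda-\bar w)/2}+\Gamma\dt\bigr).
\]
The MRH solution satisfies $\cR(Y)\le\cR(\widehat Y)$, which proves \eqref{eq:apriori}.
\end{proof}

Stage~1 returns $\cR(Y)$, so \eqref{eq:aposteriori} can be evaluated after each run. The first-order dependence on $\dt$ in \eqref{eq:apriori} costs little, since halving $\dt$ adds only one application of \eqref{eq:reduction}.

\section{Complexity analysis}
\label{sec:complexity}
By \eqref{eq:cost}, the main task is to bound $\chi$. For decay order $a=2$, the estimates \eqref{eq:L1} give the same importance to all time scales between $1$ and $T$. We first show that a noise floor reduces the importance of the slow scales.

\subsection{Effect of a noise floor}
\begin{lemma}
\label{lem:floor}
Assume \eqref{eq:floor}. For each $k=(j,m)$, there is $f_k\in L^2(\sigma)$ with
\[
 \|f_k\|_{L^2(\sigma)}\le(S_0\gamma_j)^{-1/2},\qquad \|\phi_k-u_{f_k}\|_{L^1(0,T)}\le8 .
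\]
\end{lemma}

\begin{proof}
The Jackson kernel $\zeta(t)=\frac3{8\pi}\bigl(\frac{\sin(t/4)}{t/4}\bigr)^4$ is a probability density whose Fourier transform vanishes outside $[-1,1]$. It satisfies
\[
 \int|t|\zeta(t)\dd t\le\frac{12}\pi\int_0^\infty\min(x,x^{-3})\dd x<4 .
\]
Extend $\phi_k$ by zero to $t<0$. The extension is unimodal with values in $[0,1]$, so its total variation is at most $2$, and $\|\phi_k-\phi_k(\cdot-t)\|_{L^1}\le2|t|$. Thus $u=\phi_k*\zeta$ satisfies $\|\phi_k-u\|_{L^1}\le8$.

We can write $u(t)=\int_{-1}^1\ee^{-\ii\omega t}v(\omega)\dd\omega$, and Plancherel's theorem gives $\|v\|_{L^2}^2\le\|\phi_k\|_{L^2}^2\le1/\gamma_j$. By \eqref{eq:floor}, Lebesgue measure on $[-1,1]$ has a density $g\le1/S_0$ with respect to $\sigma$. For $f_k=vg$, we have $u_{f_k}=u$ and $\|f_k\|^2_{L^2(\sigma)}=\int_{-1}^1|v|^2g\dd\omega\le1/(S_0\gamma_j)$.
\end{proof}

The response to a field of duration $1/\gamma_j$ thus grows only like the square root of that duration.

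\subsection{Choice of the parameters and total cost}
\begin{theorem}
\label{thm:main}
Let $T\ge2$ and $0<\epsilon\le1/2$, and define $\ell$ by \eqref{eq:headline}. In each case below, the parameters of MRH can be chosen so that
\[
 \max_{0\le t\le T}\|Y_\bz(t)-\rho_s(t)\|_1\le\epsilon .
\]
Stage~1 takes at most $M^6\ee^{C\Psi}$ arithmetic operations. The storage and the work per output time are at most $M^4\ee^{C\Psi}$.
\begin{enumerate}
 \item[(a)] If the bath has decay order $a>2$, or decay order $a>3/2$ and a noise floor, then $\Psi=\ell^{2/3}$.
 \item[(b)] If the bath has decay order $2$, then $\Psi=\ell^{2/3}+\sqrt{\ell\log T}$. Moreover, for each $\eta>0$ there is $\kappa_0=\kappa_0(\eta,\varphi)>0$ such that, when $\kappa\le\kappa_0$, the factor $\ee^{C\Psi}$ can be replaced by $C_{\eta,\varphi}\,\ee^{\eta\ell}$.
 \item[(c)] If $\sigma$ is any nonzero finite measure on $[-1,1]$, then $\Psi=\ell^{1/2}$, with $C$ depending only on $T$ and $B(0)$.
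\end{enumerate}
\end{theorem}

After a change of the time unit, case (c) covers every bath with finitely many oscillators, which is the model of~\cite{cai}. Its constant does not depend on the number of oscillators.

\begin{proof}
\emph{Step 1: admissible parameters.}
In cases (a) and (b), choose $P=O(\ell)$ so that $\epsilon_B\le\epsilon/4$, using \eqref{eq:kernelerror}. By \eqref{eq:L1}, the choice
\[
 \theta=0,\qquad q_k=\tau_j,\qquad p_k=\kappa_j\tau_j\vartheta^m/(1-\vartheta)
\]
is admissible. For $a>2$, it gives $\mu_k\le C\vartheta^m2^{-\min(2,a-2)|j|}$.

If $a>3/2$ and there is a noise floor, take $\theta=\frac12$ instead. Keep $p_k$, and keep $q_k$ for $j\ge0$, with $f_k=0$. For $j<0$, take $q_k=(8+S_0^{-1/2})\gamma_j^{-1/2}$, which is admissible by Lemma~\ref{lem:floor}. Then $\mu_k\le C\vartheta^m2^{-\min(2,a-3/2)|j|}$.

Let $j_0=\lceil\log_2T\rceil$ in case (b), and $j_0=0$ otherwise. Let $d_j$ be the distance from $j$ to $[-j_0,0]$. In case (b), the choice with $\theta=0$ gives
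\begin{equation}
 \mu_k\le\kappa'\vartheta^m4^{-d_j},\qquad \kappa'=\kappa/(1-\vartheta).
 \label{eq:mub}
\end{equation}

In case (c), use the single scale $j=0$ with $c_{0,m}=\int(1-\ii\omega)^m\dd\sigma$. Then $B=\sum_mc_{0,m}\phi_{0,m}$ and $|c_{0,m}|\le B(0)2^{m/2}$. On $[0,T]$, we have $\phi_{0,m}\le T^m/m!\le\ee^{4T}4^{-m}$, and \eqref{eq:addition} gives $|\psi_{0,m}|\le B(0)2^{m/2}\ee^T$. Hence
\[
 \theta=0,\qquad q_k=T\ee^{4T}4^{-m},\qquad p_k=B(0)T\ee^T2^{m/2}
\]
is admissible. Also $\epsilon_B\le C2^{-3P/2}$, so $P=O(\ell)$ again gives $\epsilon_B\le\epsilon/4$.

In all cases, we have obtained
\begin{equation}
 \mu_k\le C\ee^{-c(m+d_j)} .
 \label{eq:mu}
\end{equation}

\emph{Step 2: choice of $\Lambda$ and $D$.}
The formulas for $p_k$ and $q_k$ show that $\log b=O(\ell)$ and $\bar w=O(\ell)$, and we have $K=O(\ell^2)$. By \eqref{eq:mu}, $y_*\le C(1+j_0)$. Since $\theta=\frac12$ is used only when $j_0=0$, it follows that $\log Z=O(\ell)$. Furthermore, $\log\Gamma\le C\ell+2\log(\Lambda+3)$. We can therefore choose $\Lambda=O(\ell)$, and then $D=O(\ell)$, so that the second term in \eqref{eq:apriori} is at most $\epsilon/2$. This proves the error bound.

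\emph{Step 3: size of the index set.}
For every $\lambda>0$,
\[
 \chi\le\sum_\bn\ee^{\lambda(\Lambda-w\cdot\bn)}=\ee^{\lambda\Lambda}\prod_k(1-\ee^{-\lambda w_k})^{-1},
\]
as in the usual estimate for integer partitions. Taking logarithms,
\begin{equation}
 \log\chi\le\lambda\Lambda+\sum_{r=1}^\infty\frac1r\sum_k\ee^{-r\lambda w_k}.
 \label{eq:rankin}
\end{equation}
From $w_k\ge1$ and \eqref{eq:mu}, we get $w_k\ge c(1+m+d_j)$. For $x>0$,
\[
 \sum_{m\ge0}\ee^{-x(1+m)}\le\frac1x,\qquad \sum_{j\in\mathbb Z}\ee^{-xd_j}\le1+j_0+\frac2x .
\]
Using these bounds with $x=cr\lambda$ and summing over $r$ yields
\begin{equation}
 \log\chi\le\lambda\Lambda+C\Bigl(\frac{1+j_0}\lambda+\frac1{\lambda^2}\Bigr).
 \label{eq:count}
\end{equation}
In cases (a) and (b), the choice $\lambda=\ell^{-1/3}+\sqrt{j_0/\ell}$ gives $\log\chi\le C\Psi$. In case (c) there is no sum over $j$, so the term $\lambda^{-2}$ is absent, and we take $\lambda=\ell^{-1/2}$. The cost bounds now follow from \eqref{eq:cost}.

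\emph{Step 4: weak coupling in case (b).}
Suppose that $\kappa'\le1$. The constants in this step depend only on $\varphi$. Step~2 allows $\Lambda,D\le C(\ell+\log(1/\kappa'))$. By \eqref{eq:mub}, $w_k\ge\frac12\log(1/\kappa')+c(1+m+d_j)$. The double sum in \eqref{eq:rankin} therefore gains the factor $(\kappa')^{\lambda/2}$, and
\[
 \log\chi\le C\bigl(\lambda+(\kappa')^{\lambda/2}/\lambda\bigr)\ell+C\lambda\log(1/\kappa')+C\lambda^{-2}.
\]
Fix first $\lambda$ and then $\kappa=\kappa_0$ so small that the coefficient of $\ell$ is at most $\eta/4$. Then $(K+D)\chi^3\le C_{\eta,\varphi}\ee^{\eta\ell}$. A bath with smaller $\kappa$ also satisfies \eqref{eq:decay} with $\kappa_0$, which completes the proof.
\end{proof}

The working precision does not change these rates. The parameters above satisfy $\Gamma\dt\le1$, so that
\[
 \dt^3(\|x\|^2+\|z\|^2)\le E_i(x,z)\le9\dt^{-1}(\|x\|^2+\|z\|^2)
\]
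for $i=0$. Both inequalities pass to all $i$ through \eqref{eq:doubling}, the upper one by taking $y=0$. Thus all matrices in \eqref{eq:midpoint} and \eqref{eq:reduction}, including the inverses, have dimensions and norms $\ee^{O(\ell)}$. With Cholesky factorization~\cite[Chapter~10]{higham}, each of the $O(\ell)$ matrix operations amplifies small errors by at most $\ee^{O(\ell)}$. Hence $O(\ell^2)$ bits per number suffice.

\subsection{Driven systems}
If $H_s$ depends on time, interval doubling is unavailable, but the error analysis still applies.

\begin{corollary}
\label{cor:driven}
Let $\|H_s(t)\|\le h$ and $\|H_s(t)-H_s(t')\|\le h^2|t-t'|$. For the baths in Theorem~\ref{thm:main}(a) and (b), the error $\epsilon$ on $[0,T]$ is attained with $(MT(1+h)/\epsilon)^{C}$ operations.
\end{corollary}

\begin{proof}
Use $h$ in place of $\|H_s\|$ in $\ell$ and $\Gamma$. Replacing $H_s(t)$ by its piecewise linear interpolant changes $\rho_s$ by at most $2Th^2\dt\le T\Gamma^2\dt$. In $\mathcal T_{t,t_0}$, use the propagator of $\cL(t)$. Then \eqref{eq:identity} and Lemmas~\ref{lem:insertion} and~\ref{lem:bounds} hold with the same proofs. In Proposition~\ref{prop:error}, $X''$ acquires the term $\cL'X$, and $\|\cL'\|\le2h^2\le\Gamma^2$. Thus \eqref{eq:apriori} holds with a larger absolute constant, and we may again take $N,\chi\le\ee^{C\ell}$. The integrand in \eqref{eq:functional} is a polynomial on each step. The normal equations are block tridiagonal and positive definite, and can be formed and solved in $O(NKM^6\chi^3)$ operations.
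\end{proof}

\section{Application to Ohmic baths}
\label{sec:ohmic}
Taking the cutoff frequency as the unit, consider the spectral densities
\[
 J(\omega)=\frac{\pi\xi}2\,\omega^\alpha\ee^{-\omega},\qquad \xi>0,\quad\alpha\ge1 .
\]
The Ohmic case $\alpha=1$ is the density whose discretization is used in the experiments of~\cite{cai}. With $G(z)=z/(1-\ee^{-z})$, the correlation function is
\begin{equation}
 B(t)=\int_0^\infty\bigl[F_+(\omega)\ee^{-\ii\omega t}+F_-(\omega)\ee^{\ii\omega t}\bigr]\dd\omega,\qquad
 F_\pm(\omega)=\frac{\xi}{2\beta}\,\omega^{\alpha-1}\ee^{-\omega}G(\pm\beta\omega).
 \label{eq:ohmicB}
\end{equation}
For $\beta=\infty$, this means $F_+=J/\pi$ and $F_-=0$.

The functions $F_\pm$ are holomorphic for $\operatorname{Re}\omega>0$. For $|\arg z|\le\pi/4$, we have $|G(\pm z)-1|\le C|z|$ with an absolute constant. In the same sector, therefore,
\[
 |F_\pm(\omega)|\le C\xi|\omega|^{\alpha-1}\bigl(\beta^{-1}+|\omega|\bigr)\ee^{-|\omega|/\sqrt2}.
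\]
Rotate the integral containing $F_\pm$ to the ray $\arg\omega=\mp\pi/4$, and substitute $\gamma=\pm\ii\omega$. This gives \eqref{eq:decay} with $\varphi=\pi/4$. The decay order is $\alpha+1$ for $\beta=\infty$, and $\alpha$ for $\beta<\infty$.

For $\alpha=1$ and $\beta<\infty$, a cancellation between the two rays improves the order. On the part $|\omega|\le1$ of each ray,
\[
 |F_\pm(\omega)-\xi/(2\beta)|\le C\xi(1+\beta^{-1})|\omega| .
\]
The constant $\xi/(2\beta)$ on these two segments contributes
\[
 \frac{\xi}{2\beta}\Bigl(-\ii\int_0^{\ee^{\ii\pi/4}}\ee^{-\gamma t}\dd\gamma
 +\ii\int_0^{\ee^{-\ii\pi/4}}\ee^{-\gamma t}\dd\gamma\Bigr)
 =-\frac{\ii\xi}{2\beta}\int_{\ee^{-\ii\pi/4}}^{\ee^{\ii\pi/4}}\ee^{-\gamma t}\dd\gamma .
\]
By Cauchy's theorem, the last integral can be taken along the unit circle, away from the origin. The Ohmic bath thus has decay order $2$, with $\kappa=C\xi(1+\beta^{-1})$, for every $\beta\in(0,\infty]$. For $\beta<\infty$, the density of $\sigma$ is continuous and positive on $[-1,1]$, so there is also a noise floor.

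Each coefficient \eqref{eq:coeff} is a sum of a bounded number of integrals over segments or arcs. The integrands are holomorphic and bounded by $\ee^{O(\ell)}$ in neighborhoods of proportional size. Gaussian quadrature therefore supplies all coefficients to the working precision at a cost polynomial in $\ell$. Theorem~\ref{thm:main} now gives the following result.

\begin{corollary}
\label{cor:ohmic}
For every $\xi>0$, MRH attains the error $\epsilon$ on $[0,T]$ with $M^6\exp(C\ell^{2/3})$ operations, where $C=C(\xi,\alpha,\beta)$, in each of the cases
\[
 \alpha=1,\ \beta<\infty;\qquad \alpha>2,\ \beta<\infty;\qquad \alpha>1,\ \beta=\infty .
\]
For $\alpha=1$ and any $\beta_0>0$, the bound $M^6\exp(C\ell^{2/3}+C\sqrt{\ell\log T})$ holds uniformly in $\beta\in[\beta_0,\infty]$.
\end{corollary}

Table~\ref{tab:comparison} compares the bounds for the Ohmic bath. At positive temperature, the exponent of $\ell$ falls from $3$ to $2/3$, and the total cost is asymptotically smaller than the number of time steps of a scheme of any fixed order. At zero temperature, the dependence on $1/\epsilon$ becomes subpolynomial for every coupling, and the exponent of $T$ tends to zero with $\xi$. For large $\xi$, we do not claim that this exponent is smaller than the one in~\cite{va}. That work also constructs a representation independent of $H_s$, whereas MRH is built for a given $H_s$.

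\begin{table}[!htbp]
 \centering
 \caption{Cost of reaching the error $\epsilon$ for a fixed system and an Ohmic bath, with $\ell\simeq\log(T/\epsilon)$.}
 \label{tab:comparison}
 \begin{tabular}{@{}lll@{}}
 \toprule
 Method & Regime & Cost\\
 \midrule
 PIFFE without cutoffs~\cite{cai} & fixed $T$ & $\exp(O(\epsilon^{-1/2}))$\\
 PIFFE with cutoffs~\cite{cai} & fixed $T$ & $\epsilon^{-1/2}$ steps; cutoff errors not bounded\\
 Pseudomodes~\cite{trowbridge} & $\beta\le\infty$ & $\exp(O(\ell^3))$\\
 Tensor network~\cite{va} & $\beta=\infty$ & bond dimension $T^4/\epsilon^2$\\
 MRH & $\beta<\infty$ & $\exp(O(\ell^{2/3}))$\\
 MRH & $\beta=\infty$ & $\exp(O(\ell^{2/3}+\sqrt{\ell\log T}))$\\
 \bottomrule
 \end{tabular}
\end{table}

\section{Conclusions}
\label{sec:conclusions}
We have shown that the reduced dynamics of a finite system in a thermal Ohmic bath can be computed deterministically at a cost subpolynomial in $T/\epsilon$, for any coupling strength. The error bound covers the expansion of the bath, the truncation of the hierarchy, and the time discretization. It rests on bounds for the exact hierarchy and its adjoint, which residual minimization converts into a bound for the computed solution. For driven systems, the same argument gives a polynomial cost at every temperature.

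These results are asymptotic, and we report no numerical experiments. The constants have not been optimized, and the factor $M^6$ exceeds the factors $M^3$ and $M^4$ of PIFFE with $r=0$ and $r=1$. PIFFE may therefore be faster at moderate accuracy, particularly for large systems. Our long-time bounds also do not cover sub-Ohmic baths, sharp band edges, or correlated initial states, which are treated in~\cite{trowbridge}. It remains open whether the Ohmic bath at zero temperature admits a cost subpolynomial in $T$.

\appendix
\section{Proof of Lemma~\ref{lem:insertion}}
\label{app:insertion}
By shifting time, we may assume $t_0=0$ and $s_1<\dots<s_n$. We realize the bath on the symmetric Fock space over $L^2(\sigma)$ with vacuum $\Omega$, as in the Araki--Woods representation~\cite{araki}. Let $\hat a$ and $\hat a^\dagger$ be the annihilation and creation operators, with the inner product antilinear in its first argument, and set
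\[
 W_b(s)=\hat a(g_s)+\hat a^\dagger(g_s),\qquad g_s(\omega)=\ee^{\ii\omega s}.
\]
The vacuum contractions are
\[
 \langle W_b(s)W_b(s')\rangle=B(s-s'),\qquad
 \langle W_b(s)\hat a^\dagger(f)\rangle=u_f(s),\qquad
 \langle\hat a^\dagger(f)\hat a^\dagger(f')\rangle=0 .
\]
Let $\mathcal G(t,s)$ denote conjugation by the unitary propagator of $H_s+W_s\otimes W_b(\cdot)$. Put $\Xi=\hat a^\dagger(f_1)\cdots\hat a^\dagger(f_r)\Omega$, so that $\|\Xi\|\le\sqrt{r!}\prod_i\|f_i\|$. For a system matrix $X$, define
\[
 \mathcal MX=\tr_b\Bigl[\mathcal G(t,s_n)\cE_{z_n}\mathcal G(s_n,s_{n-1})\cdots
 \cE_{z_1}\mathcal G(s_1,0)\bigl(X\otimes|\Xi\rangle\langle\Omega|\bigr)\Bigr].
\]
Unitary conjugation preserves the trace norm, the partial trace does not increase it, and $\cE_z\otimes\id_b$ increases it by a factor of at most $|z|$. Hence $\|\mathcal M\|_1\le\|\Xi\|\prod_l|z_l|$. It remains to identify $\mathcal M$ with the superoperator in the lemma.

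Expand the propagators in Dyson series. A vertex at time $s$ is either left multiplication by $-\ii W_s\otimes W_b(s)$ or right multiplication by $\ii W_s\otimes W_b(s)$. The term with $v$ vertices is a time-ordered integral over $[0,t]^v$ divided by $v!$. A product of $v$ field operators maps $\Xi$ to a vector of norm at most $(2\sqrt{B(0)})^v\sqrt{(v+r)!}\,\|\Xi\|$, so the series converges absolutely.

Each bath trace is a vacuum expectation in which $\hat a^\dagger(f_1)\cdots\hat a^\dagger(f_r)$ stands rightmost. Apply Wick's theorem, and sum over the two sides for every vertex. There are two kinds of pairs.
\begin{itemize}
 \item A vertex at $s$ paired with $\hat a^\dagger(f_i)$ gives $u_{f_i}(s)$ on either side. The sum is $u_{f_i}(s)\cV(s)$.
 \item Two vertices at $s>s'$ give $B(s-s')$ if the earlier one acts from the left, and $B(s-s')^*$ if it acts from the right. The side of the later vertex does not affect this value. The sum is $\cV(s)\cE_{B(s-s')}(s')$.
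\end{itemize}
For $v=r+2m$, there are $v!/(2^mm!)$ pairings. Ordering the two times within each pair of the second kind cancels $2^m$ and leaves $\cS[B]^m/m!$. Summing over $m$ gives the superoperator in the lemma. For $r=n=0$, the same calculation proves \eqref{eq:FV}. \qed

\end{document}
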